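# A noisy one-dimensional interface that is smooth at every slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a one-dimensional interface with integer heights and finitely many internal states per site. It evolves by a local rule that sees only height differences, and in each step each site may disobey the rule with a small probability. Such interfaces are expected to roughen. We construct a single rule that keeps the interface at a distance of bounded variance from any prescribed moving line of moderate slope and velocity, rational or not. This holds for all time and for every sufficiently weak noise, however biased. Equivalently, a noisy lattice gas on the line can be rigid at a continuum of densities, and can carry a continuum of different currents at each of them.

## 1 Introduction

This paper concerns the roughness of one-dimensional interfaces. Each site of a line carries an integer height, and the heights move by a noisy local rule that sees only their differences. In thermal equilibrium such an interface is rough: heights at distance $n$ differ by a random amount of order $\sqrt n$. The standard theory of growth far from equilibrium [10] predicts the same. Alon, Evans, Hinrichsen and Mukamel [2, 3] discuss the question whether short-range dynamics with unbounded noise can instead produce a *smooth* interface, one of bounded width.

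The examples known to us rely on a restriction of the noise. In the growth models of Kertész and Wolf [11], the smooth interface travels at the largest speed the model permits. In the models of [2, 3], an atom can never evaporate from the middle of a terrace. When that move is restored, the interface is rough, both in the solvable case treated in [3] and in the simulations of [12]. The height differences can also be read as a conserved particle density, and then the question is whether a noisy one-dimensional gas can be a crystal. Suppressed density fluctuations have been obtained from noise with special structure, such as conservation of the center of mass [8, 9].

We show that no restriction is needed other than that the noise be weak. The interface need not even be flat or at rest.

**Definition 1.1.** Let $S$ be a finite set of *internal states*. A *configuration* is a pair of functions $h:\mathbb Z\to\mathbb Z$ and $s:\mathbb Z\to S$ with $|h(x+1)-h(x)|\le1$. A *rule* maps configurations to configurations and changes each height by at most 1. The new state and the height change at $x$ are a fixed function of the states and the height differences in a bounded neighborhood of $x$.

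**Definition 1.2.** An *evolution* is a random sequence of configurations $(h(\cdot,t),s(\cdot,t))$, $t\ge0$, with $|h(x,t+1)-h(x,t)|\le1$. A point $(x,t)$, $t\geq 1$, is a *fault* if its height or its state differs from the one the rule prescribes. The evolution is *$\varepsilon$-bounded* if, for every $n$, any $n$ given points are all faults with probability at most $\varepsilon^n$.

This is the noise model of [13]. Nothing is assumed about what happens at a fault. For instance, all faults may push the interface upward.

**Theorem 1.3.** *There are a finite set $S$, a rule, and constants $\varepsilon_0,\kappa,C>0$ with the following property. For every function*
$$\lambda(x,t)=\alpha x+vt+\lambda_0,\qquad |\alpha|+|v|\le 1/2,$$
*there is an initial configuration with heights $\lfloor\lambda(x,0)\rfloor$ such that every $\varepsilon$-bounded evolution from it, with $\varepsilon\le\varepsilon_0$, satisfies*
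$$\Pr\{\,|h(x,t)-\lambda(x,t)|>n\,\}\le C\varepsilon\exp\bigl(-2^{\kappa\sqrt{\log n}}\bigr)$$
*for all $x$, all $t\ge0$ and all $n\ge2$. In particular every moment of $h-\lambda$ is bounded uniformly in $x$ and $t$.*

For a concrete noise, replace each new internal state, independently with probability $\varepsilon$, by a uniformly random one. Under our rule this gives positive probability to every deposition and evaporation compatible with the height constraint. Regard $\eta(x)=1+h(x+1)-h(x)\in\{0,1,2\}$ as a number of particles. A change of height is then a particle jump.

**Corollary 1.4.** *For $0<\varepsilon\le\varepsilon_0$ and $|\alpha|+|v|\le1/2$, this Markov chain on the pairs $(\eta,s)$ has a translation-invariant stationary law in which*
$$\sup_{x,\ t\ge0}\ \mathbb E\,|h(x,t)-h(0,0)-\alpha x-vt|^2<\infty .$$

So the gas has density $1+\alpha$ and current $-v$. The number of particles in an interval has bounded variance, and so does the net number that have crossed a given point. By [1], such bounded fluctuations force a breaking of translation symmetry.

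The closest earlier results are those of Gács [6, 7], who showed that a noisy one-dimensional cellular automaton can remember a bit forever. From these papers we take the hierarchy of self-simulations, the sorting of faults into levels, and the passing of information from higher levels to lower ones. We describe each level by a few properties of its "clean" regions and allow gaps between cells, following [7] and the reliable Turing machine of Çapuni and Gács [4]. Self-simulation through the recursion theorem is also explained in [5]. None of these theorems is used as a black box.

Our model has synchronous updates and internal states. Section 7 returns to both points.

## 2 Overview

### 2.1 Difficulties

Remembering the height is different from remembering a bit, for three reasons.

- **The height cannot be stored.** It is unbounded, and the rule cannot read it. Remembering it modulo $q$ does not suffice, since noise will eventually lift a long stretch by exactly $q$.
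- **The height cannot be overwritten.** A displaced stretch has to be moved back layer by layer, while new faults keep occurring on it.
- **The measuring apparatus moves.** Comparing distant heights requires a chain of exact local measurements. The sites making them ride on the interface, which may be moving by arbitrarily large amounts.

We give every simulated cell a height of its own. This is an arbitrary integer near the physical height, chosen anew in each period. What matters is that the *differences* between these integers are known exactly. Each cell learns from the level above it how far it is from the line $\lambda$, and only the bottom level acts on this knowledge.

### 2.2 Hierarchy

Level $i$ has cell size $B_i$ and period $T_i$. Level 0 is the physical system, with $B_0=T_0=1$. Even levels correct errors by replication. Odd levels do no error correction: they spread one large cell over many small ones. For $i=2k$ put $Q=A^{k+1}$ and
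$$B_{i+1}=bB_i,\quad T_{i+1}=uT_i,\qquad B_{i+2}=QB_{i+1},\quad T_{i+2}=cQT_{i+1}.$$
The constants are
$$\beta=120000,\quad m=2\beta+3,\quad w=4m,\quad b=10w,\quad R=5b,\quad d=2\beta+10,\quad u=200d .$$
The numbers $c$ and $A$ are powers of 2, chosen sufficiently large in this order. Note that $B_i\le T_i$ and $\log T_{2k}=O((k+1)^2\log A)$.

When $i$ is fixed we write $B,T$ for $B_i,T_i$, and $\ell,P$ for $B_{i+1},T_{i+1}$. The interval $[x-a,x+a]$ is written $[x\pm a]$. Two points are *within $(a,a')$* of each other if they differ by at most $a$ in space and at most $a'$ in time.

### 2.3 Structuring the noise

Let $N_0$ be the set of faults. For even $i$, call $e\in N_i$ *isolated* if every point of $N_i$ within $(B_{i+2}/10,\,T_{i+2}/10)$ of $e$ is within $(B_i,T_i)$ of $e$. Let $N_{i+1}=N_{i+2}$ consist of the points of $N_i$ that are not isolated. We call $N_i$ the *noise of level $i$*.

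The points of $N_i$ within $(B_i,T_i)$ of an isolated point form a *burst*. Since $A$ is large, a rectangle of size $O(B_i)\times O(T_i)$ that contains an isolated point contains no noise of level $i$ other than its burst.

**Lemma 2.1 (Sparsity).** *There is a constant $C_0$ such that, for $\varepsilon$-bounded faults, each point belongs to $N_{2k}$ with probability at most $(C_0\varepsilon)^{2^k}$.*

### 2.4 Histories

A *history* of level $i$ consists of a set of points called *ticks* and a set of points called *clean*. Each tick is labeled with an integer height $H$, a state $\sigma$, and an estimate $y$. States and estimates are bit strings of a length depending on $i$.

A family of positions in an interval is *$B$-regular* if consecutive ones are at a distance in $[B,2B)$, and each end of the interval is closer than $2B$ to one of them. A *cell* has a fixed position and ticks once every $T$ steps. Different cells may have different phases.

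The *view* of a tick $(x,t)$ has one entry for each cell within distance $RB$ if $i$ is even, and for each cell at distance less than $2B$ if $i$ is odd. The ticking cell itself is included. An entry describes that cell's last tick at a time $\le t-T$. It gives the state and the estimate, and it gives the position, time and height as differences from $x$, $t$ and the new height $H$. The rule $f_i$ of level $i$ maps views to pairs $(\sigma,y)$. Thus the new height is an input of the rule, not an output.

We will maintain three conditions.

**Geometry.** If $(x,t)$ is clean, then the ticks in $[x\pm6B]\times(t-3T,t]$ are exactly those of a $B$-regular family of cells. At each of these ticks, $H$ is within $2T$ of the physical height.

**Transition.** At a clean tick $(x,t)$ we have $(\sigma,y)=f_i(V)$ for some $V$ in which the cell's own entry is correct. If $i$ is odd, or if $[x\pm(R+5)B]\times[t-3T,t]$ is clean, then $V$ is the true view.

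**Spreading.** Suppose that $[x\pm\rho B]\times\{t\}$ is clean and that $[x\pm\hat\rho B]\times(t,t+2\tau T]$ contains no noise of level $i$. Then $[x\pm B]\times[t,t+\tau T]$ and $[x\pm(\rho+1)B]\times\{t+\tau T\}$ are clean.

On even levels $(\rho,\hat\rho,\tau)=(10,60,200)$. On odd levels $(\rho,\hat\rho,\tau)=(20,90,\tau')$, where the constant $\tau'$ is chosen before $c$.

The weak form of Transition on even levels is needed because a simulated cell hears its distant neighbors through the cells in between, and those may be damaged.

On level 0 every point is a tick, with $H=h$, and a point is clean if it is not a fault. The three conditions are then immediate. Until Section 6.3 we use nothing about $h$ except that it changes by at most 1 per unit of space or time.

A state stores positions, times and heights as differences from the cell's own. It corrects them at each tick, using its own entry in the view. We therefore speak as if absolute values were stored. Stored differences are cut off at $\pm100T_{i+1}$, a bound that no value used in the proofs reaches.

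### 2.5 Estimates

Let $\operatorname{cl}_i(z)$ be the point of $[-100T_i,100T_i]$ nearest to $z$, and let $e_i=2^{-i}/100$. An estimate is a triple $y=(y_0,y_1,y_2)$ of dyadic numbers. A tick $(x,t)$ of level $i$ is *informed* if
$$|y_0-\operatorname{cl}_i(H-\lambda(x,t))|\le e_i,\qquad |y_1-\alpha|,\ |y_2-v|\le \frac{e_i}{100T_i}.$$

Every tick computes its estimate from a *parent*. This is a tick $(x',t')$ of level $i+1$, with height $H'$ and estimate $y'$, lying in $[x\pm3\ell]\times[t-3P,t]$. The formula is
$$y_0=\operatorname{cl}_i\bigl(y_0'+H-H'-y_1'(x-x')-y_2'(t-t')\bigr),\qquad y_1=y_1',\qquad y_2=y_2'. \tag{1}$$
Each number is rounded with an error of at most a tenth of its tolerance, so $O(1+i+\log T_i)$ bits suffice. If no parent is found, then $y=0$.

**Lemma 2.2.** *Suppose both heights are as Geometry requires. If the parent is informed, then so is the tick.*

*Proof.* The values $z,z'$ of "height minus $\lambda$" at the tick and at its parent differ by at most $13P<100(P-T)$. Hence $\operatorname{cl}_i(\operatorname{cl}_{i+1}(z')+z-z')=\operatorname{cl}_i(z)$. Since $\operatorname{cl}_i$ is 1-Lipschitz, the error in $y_0$ is at most $1.06\,e_{i+1}+e_i/10\le e_i$. The bounds for $y_1$ and $y_2$ are immediate. ∎

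### 2.6 Scale-up

Sections 4 and 5 define the rules and prove the following, for even and odd $i$ respectively.

**Proposition 2.3.**

(a) *A history of level $i$ satisfying the three conditions can be decoded into a history of level $i+1$ satisfying them.*

(b) *Suppose that $[x\pm3\ell]\times[t-3P,t]$ is clean on level $i+1$, and that all ticks of level $i+1$ in it are informed. If $i$ is even, suppose also that $(x,t)$ is not within $(2RB,2RT)$ of an isolated point of $N_i$. Then $(x,t)$ is clean on level $i$, and it is informed if it is a tick.*

## 3 Some formal details

### 3.1 Proof of the sparsity lemma

A *witness* of order 0 for a point $e$ is the set $\{e\}$. A witness of order $k+1$ for $e$ is the union of witnesses of order $k$ for $e$ and for a second point $e'$. Here $e'$ must be within $(B_{2k+2}/10,T_{2k+2}/10)$ of $e$, but not within $(B_{2k},T_{2k})$ of it. If $e\in N_{2k}$, then some witness of order $k$ for $e$ consists of faults.

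By induction, a witness of order $k$ lies within $(B_{2k}/4,T_{2k}/4)$ of its point. So the two halves of a witness are disjoint, and a witness of order $k$ has $2^k$ elements. The number $W_k$ of witnesses for a given point satisfies $W_{k+1}\le B_{2k+2}T_{2k+2}W_k^2$. Hence $W_k\le C_0^{2^k}$ with $C_0=\prod_{j\ge1}(B_{2j}T_{2j})^{2^{-j}}<\infty$. The union bound finishes the proof. ∎

### 3.2 Repair

**Lemma 3.1 (Growth).** *Let $I\times(t_0,t_1+2\tau T]$ be free of noise. Let $x,x'\in I$ be at distance at least $\hat\rho B$ from the ends of $I$, and let $[x\pm\rho B]\times\{t_0\}$ be clean. Then $(x',t)$ is clean whenever $t_0+\lceil|x'-x|/B\rceil\tau T\le t\le t_1$.*

*Proof.* Apply Spreading repeatedly. Move its center by at most $B$ each time until it reaches $x'$, and then keep it there. ∎

On an even level, the *box* of a point $e$ is the set of points within $(\beta B,\beta T)$ of $e$.

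**Lemma 3.2 (Repair).** *On an even level, let $I\times\{t_0\}$ be clean. Suppose that all noise in $I\times(t_0,t_1+2\tau T]$ is within $(B,T)$ of $e=(x_e,t_e)$, and that $|t_0-t_e|>\beta T$. Then every point of $I\times[t_0,t_1]$ that lies outside the box of $e$, and at least $\beta B$ from the ends of $I$, is clean.*

*Proof.* We may assume $t_0<t_e$. A position more than $(\hat\rho+1)B$ from $x_e$ stays clean, by Lemma 3.1 applied to its own neighborhood. A closer position stays clean before time $t_e-(2\tau+1)T$, for the same reason.

At time $t_e+T$ the noise is over, and the interval of radius $\rho B$ around $x_e+(\hat\rho+\rho+2)B$ is clean. By Lemma 3.1, cleanness returns to all the close positions within a further time $(2\hat\rho+\rho+4)\tau T$. The value $\beta=10\hat\rho\tau$ covers all these margins. ∎

### 3.3 Markers

Both kinds of level place the cells of the next level by the same scheme. A *marker* has a position and a time interval during which it is alive. Fix $\delta\le P/8$. A marker is *settled* once it has been alive for time $\delta$.

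A marker at $p$ can produce a right child at $p+\ell$, whose *zone* is $(p,p+2\ell)$. It can also produce a left child at $p-\ell$, whose zone is $(p-4\ell,p)$. The larger zone on the left keeps two markers from competing for the same gap. We will verify the following properties in suitable rectangles.

- **(M1)** A settled marker stays alive, and no other marker at distance less than $\ell$ is alive from then on.
- **(M2)** A marker is born only as a child of a settled marker, at most $\delta$ after one of that marker's *attempts*. It is not born if its zone contains a marker that was settled $\delta$ earlier.
- **(M3)** A settled marker makes one attempt every $P$ steps. Suppose no other marker is alive in a child's zone from $\delta$ before an attempt until $3\delta$ after it. Then that child is born and settles.

**Lemma 3.3 (Packing).** *Let a marker at $p$ be settled at time $t$, and let (M1)–(M3) hold within $7\ell$ of $p$. By time $t+10P$ there is a settled marker on each side of $p$ at a distance in $[\ell,2\ell)$, and no marker is alive in between.*

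*Proof.* We first show that the right neighbor appears by time $t+2P$. Consider the first attempt after $t+3\delta$. It succeeds unless another marker $z$ is alive in $(p,p+2\ell)$ in the period specified by (M3). If $z$ ever settles, we are done.

Otherwise $z$ was born after $t+\delta$, and too late to come from the previous attempt of $p$. It is not a left child, since its zone would contain $p$. It is not the right child of another marker, since that marker would be settled and closer than $\ell$ to $p$. So there is no such $z$.

On the left, the same attempt succeeds unless another marker is alive in $(p-4\ell,p)$. That marker either settles, or was recently born to a settled marker other than $p$. In both cases, by time $t+2P$ there is a settled marker in $(p-5\ell,p)$. At most four applications of the first part bring a settled marker closer than $2\ell$ to $p$. The remaining assertions follow from (M1). ∎

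## 4 Correcting isolated bursts

In this section $i$ is even. A cell of level $i+1$ is represented by a *register*, whose content is replicated in many cells of level $i$.

### 4.1 The rule

A *name* is a position $p$ together with a phase modulo $P$. It divides time into *rounds* of length $\theta=4dT$, numbered cyclically $0,\dots,49$. Its *committee* consists of the cells within $wB$ of $p$. Where Geometry holds, the committee has at least $4m$ members.

A *token* consists of a name, the starting time $s$ of one of its rounds, and four *entries* $(H,\sigma,y)$ of level $i+1$. Three entries are *published*: they belong to the last three starts of round 0. The fourth is the *work* entry.

A cell holds at most one token, and only for a committee to which it belongs. It drops the token exactly when its tick falls outside $[s,s+\theta)$. It also keeps a log of the cells and tokens seen in its last $2d+1$ views.

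In a given view, a name is *visible* if more than $m$ cells hold tokens with that name. A round is *carried* if more than two thirds of the committee hold tokens for it.

At a tick $t$, a cell without a token considers the rounds starting at some $s$ with $t\in[s,s+T)$, for names whose committee it belongs to. A view can *support* such a round in the following ways.

- **Continuation.** The preceding round is carried, and no other name is visible at distance less than $\ell$.
- **Birth** (as a right child, or as a left child). The round has number 0. For the name with the same phase at the parent's position, the round ending at $s$ is carried. No name is visible in the child's zone.

The cell adopts a token for the round if at least two of its views at times $t$, $t-dT$, $t-2dT$ support it in the same way. If several rounds qualify, it chooses one by a fixed convention.

At a birth, the entries are blank and have the cell's own height. At a continuation, each supporting view yields a *proposal*. This is the median of the tokens of the preceding round, modified as follows.

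- In round 0 the work entry is published, and the oldest entry is discarded.
- In round 1 the work height is replaced by the cell's own height.
- In round 25 the work state and estimate are replaced by the value of $f_{i+1}$. Its argument is the view of a tick at the next start of round 0, with the work height as its new height. This view is assembled from the names visible at distance less than $2\ell$. The required entry of each is the median over the holders of that name.

The new token is the median of the three proposals, or the first proposal if there are only two. Medians are taken separately in each coordinate, and bit by bit for $\sigma$.

Finally, the cell computes its estimate by (1), using only its current view. The parent is the entry published in $(t-2P,t-P]$ by the nearest visible name, again read as a median.

We will use one fact about timing. The three views used at the start $s$ of a round show only ticks in $[s-\theta+T,s)$. Tokens of the preceding round are adopted before this interval and dropped after it. So in a clean region all deciding cells see exactly the same tokens of the preceding round.

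### 4.2 Decoding

*Boxes* now means the boxes of isolated points of $N_i$. The *shadow* of such a point is $[x_e\pm\beta B]\times[t_e-\beta T,\,t_e+3\theta]$.

A family of names is *in order* on a rectangle if the following holds at every tick of the rectangle outside the shadows. A member of one of the committees holds a token for the current round of that name, and any other cell holds no token.

Put $\Omega(x,t)=[x\pm15\ell]\times[t-6P,t]$. The point $(x,t)$ is *clean on level $i+1$* if

- $\Omega(x,t)$ is clean on level $i$ outside the boxes, and
- an $\ell$-regular family of names is in order on $\Omega(x,t)$.

These names are the cells of level $i+1$, and they tick at the starts of round 0.

Each rectangle considered in this section has size $O(B)\times O(T)$, so it involves at most one burst. Call a cell *suspect* if it is within $(\beta+1)B$ of that burst's isolated point. Where level $i$ is clean outside the boxes, we have two facts.

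- **(F1)** A true view contains at most $m$ suspect cells. The other cells are clean at all times, so they keep their logs and tokens correctly.
- **(F2)** Of any three views taken at intervals of $dT$ by a non-suspect cell, at least two are true. Indeed, untrue views are confined to a time interval of length $(2\beta+5)T<dT$.

**Lemma 4.1.** *Geometry and Transition hold on level $i+1$, and so does Proposition 2.3(b).*

*Proof.* Let $(x,t)$ be clean on level $i+1$, and consider a name within $9\ell$ of $x$. In a true view, each of its rounds is carried and no other name within distance less than $\ell$ is visible. So the true views support continuation and do not support birth.

Non-suspect cells are a majority of the holders. Hence each coordinate of a median taken in a true view lies between values held by non-suspect members. By (F2), the same is true after the proposals are combined. So a coordinate that is merely copied stays in the range of the non-suspect values. In particular, agreement among the non-suspect members is never lost.

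Agreement is also reached. With at most three exceptions, a round and its predecessor both avoid the time span of the boxes. In such a round all members take the median of the same tokens. Therefore the non-suspect members agree on the work height by round 24, and on the whole work entry by round 49.

This common entry is the label of the ensuing tick, and it remains readable for three periods. Its height lies between heights sampled in round 1. So it is within $2T+wB+P\le2P$ of the physical height at the tick. This proves Geometry.

In round 25 the required entries of the neighbors have been published and not yet discarded. Every true view therefore yields the correct value of $f_{i+1}$, and this value survives the remaining rounds. This proves Transition.

Under the hypotheses of Proposition 2.3(b), the point $(x,t)$ is clean on level $i$, and if it is a tick then its current view is true. So it reads its parent correctly, and Lemma 2.2 applies. ∎

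### 4.3 Persistence and spreading

**Lemma 4.2 (Persistence).** *Let $I\times[t_0-P,t_1]$ be clean outside the boxes and involve at most one burst. Let an $\ell$-regular family be in order on $I\times[t_0-P,t_0]$. Let $p_1<\dots<p_n$ be its positions that are more than $7\ell$ from the ends of $I$. Then these names stay in order on $[p_1,p_n]$ until time $t_1$.*

*Proof.* We prove two statements about ticks outside the shadows, by induction on time. The members of these committees hold current tokens. No cell holds a token of another name positioned in $(p_1-\ell,p_n+\ell)$.

Assume both up to some time. In true views, the rounds of our names are then carried, our names are visible, and no other name in that interval is visible. Every position in the interval is closer than $\ell$ to some $p_j$. So true views support the continuation of our names, and nothing else positioned there. By (F2), a cell that has met no box does exactly what is claimed.

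A cell at a position inside the box of $e$ is clean again, with a true log, by time $t_e+(\beta+5+2d)T$. Within $\theta+T$ it drops any wrong token. Within another $\theta+T$ it adopts the right one, if it is a member. This happens before $t_e+3\theta$, when the shadow ends. ∎

**Lemma 4.3.** *In a clean rectangle of level $i$, the registers satisfy (M1)–(M3) with $\delta=6\theta$, at distance more than $10\ell$ from the sides and more than $2P$ from the bottom.*

*Proof.* Here all views and logs are true. Define a marker as a maximal sequence of consecutive rounds of one name in which some cell holds a token, and in which every round but the last is carried. It is alive during these rounds.

Two sets of more than two thirds of a committee share more than $m$ members. So a name is visible in any view whose ticks fall in one carried round, or in two consecutive carried rounds, apart from the first $T$ steps of the earliest one.

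A settled marker has had six consecutive carried rounds. From the second of these on, no view supports another name at distance less than $\ell$. The tokens of such names have expired early in the third round. So in the fourth round the entire committee is free and adopts the continuation. The same then happens in every later round. This proves (M1).

The attempts are the starts of round 0. A parent whose round 49 is carried has been alive since round 0, so it is settled. A settled marker in the zone is visible and prevents the birth. This proves (M2).

If the zone has no other live marker, then the entire committee of the child is free and adopts it. It keeps continuing the child until the child settles. This proves (M3). ∎

**Lemma 4.4.** *Spreading holds on level $i+1$, if $\tau'$ is large enough.*

*Proof.* By hypothesis, a family is in order on $[x\pm35\ell]$ during $[t-6P,t]$, and level $i$ is clean there outside the boxes. All noise of level $i$ in $[x\pm90\ell]\times(t,t+2\tau'P]$ is isolated. So at most one burst is involved, counting also any burst whose box extends past time $t$.

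Apply Lemma 3.2 from time $t$, or from just before the boxes if they overlap time $t$. It shows that $[x\pm34\ell]$ stays clean outside the boxes until time $t+\tau'P$. By Lemma 4.2 the family stays in order on $[x\pm25\ell]$. This gives the first conclusion of Spreading.

The time interval $[t,t+\tau'P]$ contains a stretch of length $\tau'P/3$ that avoids the shadows. In this stretch three things happen in turn.

1. By Lemma 3.1, the interval $[x\pm80\ell]$ becomes clean on level $i$.
2. By Lemmas 4.3 and 3.3, the family grows to cover $[x\pm50\ell]$.
3. The enlarged family remains in order for time $6P$.

Each of these takes a bounded number of periods, so all three fit if $\tau'$ is large. From the end of the stretch until $t+\tau'P$, Lemmas 3.2 and 4.2 keep the family in order on $[x\pm41\ell]$, with level $i$ clean outside the boxes. Hence $[x\pm21\ell]$ is clean on level $i+1$ at time $t+\tau'P$. ∎

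## 5 Self-simulation

In this section $i$ is odd, so $\ell=QB$ and $P=cQT$. Levels $i$ and $i+1$ have the same noise, and there is nothing to correct. The task is to simulate large states by small ones, and to recover from arbitrary contents.

In a clean region, a cell reads each tick of each neighbor exactly once, with a delay in $[T,2T)$. So a stream of symbols can be passed along without loss. It crosses a distance $(R+5)\ell$ in time at most $\delta_0=2(R+6)QT$. Put $\delta=4\delta_0$, and take $c$ so large that $P\ge100\delta$ and $c\ge100\tau'$.

### 5.1 The rule

**Heads.** A cell of level $i+1$ is represented by a *head*. A head has an exact position $p$ and is hosted by the first cell at or to the right of $p$. A cell hosts at most one head.

The host stores $p$, a clock running modulo $P$, and the heights and estimates of three published entries and one work entry. When the clock returns to 0, the head ticks. It publishes the work entry, discards the oldest entry, and takes the host's current height as its new work height.

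**Packets.** At every tick, a host sends one packet in each direction. A packet moves one cell per tick and counts its hops. It carries the position of its source head, the times, heights and estimates of the published entries, and some data bits described below.

There are $R+1$ *lanes* in each direction. A packet starts in lane 1 and moves to the next lane whenever it passes a host. It is discarded if it runs out of lanes, if its source is more than $(R+5)\ell$ away, or if its source lies ahead of it.

Each cell computes its estimate by (1). The parent is the newest entry in the lane 1 packet from the left. A host uses its own head.

**Deaths and births.** A head is erased when a lane 1 packet arrives from a source at distance less than $\ell$.

The packets sent at the last tick of a period are flagged. These are the attempts. Suppose a flagged packet, still in lane 1, reaches the cell that would host the child. That cell creates the child, with clock 0, unless it already hosts a head or the lane 1 packet from the opposite direction shows a source in the zone.

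**Tape.** The cells in $[p,p+\ell/2]$ form the *tape* of the head. There are at least $Q/4$ of them. From the lane 1 packets, each knows its index on the tape and the head's clock.

The clock divides time into *steps* of length $4T$. Each tape cell updates its symbol at its one tick in the first quarter of a step. At that tick it still sees the old symbols of its neighbors. So the tape runs a synchronous cellular automaton.

The three published states are kept on closed loops that run along the tape and through the host. Pad their length to a power of two, $L$. The loops turn once every $L$ steps, and the host puts the current bits and their address into its packets. At the end of a period the loops are back in their initial position. An output track is then copied into the newest loop, and the older contents are shifted.

Apart from the loops, the tape is reset at the start of every period. It receives a universal Turing machine, a program $\Pi$, and the numbers $i+1$ and $A$.

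When it is at the host, the machine can do the following.

- Read the head's record and its loops.
- Copy the packet of a chosen lane into a buffer, and read the buffer bit by bit. In the buffer, coordinates are expressed relative to $p$, the next tick, and the work height.
- Write bits of the work estimate.

In the second quarter of the period, the machine listens to the lanes one after another, for a fixed time each. It assembles the view of the coming tick, with defaults for missing or malformed data. It takes its own entry from the record and the loops. It then runs $\Pi$ on this view to compute $f_{i+1}$, and writes the result to the output track and the work estimate.

### 5.2 Closing the hierarchy

A state of an odd level $i$ holds a bounded number of tape symbols and of numbers with $O(\log T_{i+1})$ bits. A state of an even level holds a bounded number of numbers and of states of the next level. So the states on level $2k+2$ have $L=O((k+1)^2\log A)$ bits.

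An odd rule performs arithmetic, one step of the universal machine, and the lookup of one symbol of $\Pi$. An even rule performs arithmetic and a bounded number of calls to the next odd rule. The calls go no deeper.

By the recursion theorem, there is therefore one program $\Pi$, with access to its own text, that computes $f_j$ from $j$, $A$ and the view, for all $j$. For $j=2k+2$, listening and computing take time and space polynomial in $(k+1)\log A$. The polynomial does not depend on $A$. For large $A$ this is less than $Q/100=A^{k+1}/100$ for every $k$, so everything fits. Level 0 has finitely many states.

### 5.3 Decoding and spreading

The point $(x,t)$ is *clean on level $i+1$* if $\Omega(x,t)=[x\pm15\ell]\times[t-6P,t]$ is clean on level $i$, and the heads in it are a fixed $\ell$-regular family, alive throughout. The ticks are those of the heads, labeled by the entries they publish.

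**Lemma 5.1.** *Geometry and Transition hold on level $i+1$, and so does Proposition 2.3(b).*

*Proof.* Near a clean point, each tape receives its lane 1 packets from its own head. So the loops keep their contents, and the machine runs from its proper initial configuration in every period.

A published height was the host's height one period earlier. It is therefore within $2T+2B+P\le2P$ of the physical height. This proves Geometry.

Whatever arrives in the lanes, the machine computes $f_{i+1}(V)$ for some $V$ with the correct own entry. Suppose now that $[x\pm(R+5)\ell]\times[t-3P,t]$ is clean on level $i+1$. Then the packets of all heads within $R\ell$ arrive intact, and no other packet shows a source that close. The required entries were published in $(t-2P,t-P]$. The listening takes place in $[t-3P/4,\,t-P/2]$, and packets take at most $\delta_0$ to arrive. So these entries are among those being transmitted, and $V$ is the true view.

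For Proposition 2.3(b), the lane 1 packet delivers a genuine parent, and Lemma 2.2 applies. ∎

**Lemma 5.2.** *In a clean rectangle of level $i$, the heads satisfy (M1)–(M3), at distance more than $5\ell$ from the sides and more than $2P$ from the bottom.*

*Proof.* Packets present at the bottom are gone after time $\delta_0$. A packet that enters through a side shows a source at or beyond that side. This is too far away to affect a death or a birth under consideration.

Suppose a head at $p$ has been alive for time $\delta_0$. At any cell within $4\ell$ of it, the lane 1 packet coming from its direction shows either $p$ or a source in between. So every other head at distance less than $\ell$ is erased, and none is born there. After another $\delta_0$ their packets are gone, and nothing can erase the head at $p$. This proves (M1).

In the same way, a settled head in a zone prevents the birth, either by being detected or by moving the flagged packet out of lane 1. A head sends flagged packets only after living through a period, when it is settled. This proves (M2).

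If the zone has no other head, the flagged packet creates the child, and nothing erases it before it settles. This proves (M3). ∎

**Lemma 5.3.** *Spreading holds on level $i+1$.*

*Proof.* By hypothesis, $[x\pm25\ell]$ is clean on level $i$ during $[t-6P,t]$, and there is no noise in $[x\pm60\ell]\times(t,t+400P]$. By Lemma 3.1, the interval $[x\pm24\ell]$ stays clean on level $i$ until time $t+200P$. The heads within $19\ell$ of $x$ are settled, so they persist and no others appear between them. This gives the first conclusion.

Since $c\ge100\tau'$, Lemma 3.1 also makes $[x\pm59\ell]$ clean on level $i$ from time $t+P$ on. From time $t+3P$, Lemmas 5.2 and 3.3 extend the family by at least $\ell$ on each side every $10P$ steps. By time $t+110P$ it covers $[x\pm26\ell]$. Hence $[x\pm11\ell]$ is clean on level $i+1$ at time $t+200P$. ∎

This completes the proof of Proposition 2.3.

## 6 Proof of the theorem

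The internal state of a site is its pair $(\sigma,y)$ of level 0. The site *requests* to move down if $y_0>1$, and to move up if $y_0<-1$.

A downward request is executed unless a neighbor is higher, or a neighbor of equal height requests to move up. Upward requests are treated symmetrically. These moves preserve the height constraint. The new internal state is given by $f_0$, which takes the new height as an input. This defines the rule.

### 6.1 The initial configuration

Fix $K$, and put $j=2K+1$ and $P=T_{j+1}$. We construct a noiseless past. For $t\le0$ let $h(x,t)=\lfloor\lambda(x,t)\rfloor$. On each level $i\le j$, place the cells at the multiples of $B_i$, ticking at the multiples of $T_i$.

The heights of all these ticks are determined from the bottom up, by the sampling rules of Sections 4.1 and 5.1. They do not depend on the simulated states.

The states are defined from the top down. On level $j$, start at time $-P/4$ with empty lanes and with heads at the multiples of $B_{j+1}$. Give each head clock 0, and a newest entry that is informed and has the physical height. Then run $f_j$.

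Suppose level $i+1$ has been defined and obeys its rule. The descriptions in Sections 4.1 and 5.1 determine all tokens, logs, packets and tapes of level $i$ from the last few ticks of level $i+1$. This defines a history of level $i$, starting a few periods $T_{i+1}$ later. It obeys $f_i$ and decodes to the given history.

Let $s_K$ be the resulting internal configuration of level 0 at time 0.

**Lemma 6.1 (Damage).** *Continue this past with any heights that change by at most 1 per unit of space or time. Let the states follow $f_0$ outside a set $N_0$ of points with positive times, and suppose that $N_{2K+1}$ is empty. Then each point $(x,t)$ with $0\le t\le T_{2K+2}/2$ is informed, unless for some even $i$ it is within $(2R+6)(B_i,T_i)$ of an isolated point of $N_i$.*

*Proof.* By Proposition 2.3(a), all levels satisfy the three conditions. Level $j$ is clean everywhere during $[-P/8,0]$ and has no noise, so it stays clean. Its heads do not tick again before time $3P/4$. So their packets keep all ticks of level $j$ informed during $[-P/8,P/2]$.

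Now apply Proposition 2.3(b) to levels $j-1,\dots,0$ in turn. An isolated point of $N_i$ excludes the points within $2R(B_i,T_i)$ of it on level $i$. Passing from a level $i'$ to level $i'-1$ enlarges the excluded set by $3(B_{i'},T_{i'})$. These enlargements add up to at most $6(B_i,T_i)$. ∎

Let $s$ be a limit point of the $s_K$ in the product topology. The initial configuration of the theorem is $(\lfloor\lambda(\cdot,0)\rfloor,s)$.

Consider an evolution from it, and fix a point $(x,t)$. Let $\Gamma$ be the finite backward cone of $(x,t)$ with slope $R+1$. Take $K$ so large that $\Gamma$ has diameter less than $B_{2K}$ and $s_K=s$ on the base of $\Gamma$.

Keep the heights of the evolution everywhere. Recompute the internal states from $s_K$ by $f_0$, retaining only the faults inside $\Gamma$, with their actual values. This does not change any state in $\Gamma$. The retained set $N_0$ is still $\varepsilon$-bounded, and $N_{2K+1}=\emptyset$. So Lemma 6.1 applies inside $\Gamma$, and every retained fault is isolated on some level.

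### 6.2 Bad points

Call $(x',t')\in\Gamma$ *good* if it is not a fault and the three points $(x'-1,t'-1)$, $(x',t'-1)$, $(x'+1,t'-1)$ are informed. Otherwise call it *bad*.

Put $\gamma=2R+7$. Every bad point is within $\gamma(B_{2k},T_{2k})$ of an isolated point of $N_{2k}$ for some $k$. We then say that it is *$k$-bad*.

### 6.3 Flattening

Put $\varphi=\max(|h-\lambda|-2,\,0)$. It vanishes at time 0, and at a fixed site it grows by at most $3/2$ per step.

**Lemma 6.2.** *If $(x',t')$ is good and $\varphi(x',t')>0$, then $\varphi(x'',t'-1)\ge\varphi(x',t')+1/2$ for some $x''$ with $|x''-x'|\le1$.*

*Proof.* By symmetry assume $h-\lambda>2$ at $(x',t')$. An informed site requests to move up only when $h-\lambda<-0.99$, so the site did not just move up. Hence $h-\lambda>3/2$ there at time $t'-1$, and the site requested to move down. A neighbor of equal height had $h-\lambda>1$ and did not request to move up.

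So either the site moved down, or a neighbor was higher. In the first case take $x''=x'$, and in the second take that neighbor. In both cases $h-\lambda$ at $(x'',t'-1)$ is larger than at $(x',t')$ by at least $1-|\alpha|-|v|\ge1/2$. ∎

**Lemma 6.3.** *There is a constant $\gamma'$ such that, if $\varphi(x,t)>0$, then for some $k$ we have $\varphi(x,t)\le\gamma'T_{2k}$, and $N_{2k}$ has a point within $5\gamma'(T_{2k},T_{2k})$ of $(x,t)$.*

*Proof.* Trace a path backward in time from $(x,t)$ until $\varphi$ vanishes. From a good point, step as in Lemma 6.2. From a bad point, step straight back. If the path has $n$ steps and $n'$ of them start at bad points, then
$$0<\varphi(x,t)\le\tfrac32n'-\tfrac12(n-n')=2n'-\tfrac12n. \tag{2}$$

The path has speed at most 1. Consider the $k$-bad points on any piece of it of duration $B_{2k+2}/20$. The isolated points responsible for them are within $(B_{2k+2}/10,T_{2k+2}/10)$ of each other, so they belong to one burst. The piece therefore has at most $(2\gamma+3)T_{2k}$ such points. The whole path has at most $(2\gamma+3)T_{2k}(1+20n/B_{2k+2})$ of them.

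Since $T_{2k}/B_{2k+2}=(uc/b)^k/(bA^{k+1})$, we have
$$\sum_k 20(2\gamma+3)\,T_{2k}/B_{2k+2}\le 1/8$$
for large $A$. Let $k$ be the largest index for which the path has a $k$-bad point. Then $n'\le2(2\gamma+3)T_{2k}+n/8$.

With $\gamma'=4(2\gamma+3)$, inequality (2) gives $0<\varphi(x,t)\le\gamma'T_{2k}-n/4$. In particular $n\le4\gamma'T_{2k}$, and the claim follows. ∎

### 6.4 Fault estimation

By Lemmas 6.3 and 2.1, for $n\ge2$,
$$\Pr\{|h(x,t)-\lambda(x,t)|>n\}\le\sum_{k:\ \gamma'T_{2k}>n-2}(11\gamma'T_{2k})^2\,(C_0\varepsilon)^{2^k}.$$
Choose $\varepsilon_0=e^{-2}/C_0$. Since $\log T_{2k}=O((k+1)^2)$, the term with index $k$ is $O(\varepsilon e^{-2^k})$. For the same reason, for large $n$ the sum starts at an index of at least a constant times $\sqrt{\log n}$. This proves Theorem 1.3. ∎

*Proof of Corollary 1.4.* The pairs $(\eta,s)$ form a translation-invariant Feller chain on a compact space, and its faults are $\varepsilon$-bounded. Start it from the configuration of the theorem. Average its laws over $n$ consecutive times and $n$ consecutive translations, and take a limit point as $n\to\infty$. The limit is stationary and translation-invariant.

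For fixed $x$ and $t$, the increment $h(x,t)-h(0,0)$ is a bounded function of finitely many variables $\eta$ and $s$ of the trajectory. By the theorem, its mean square deviation from $\alpha x+vt$ is bounded by one constant for all translates in space and time. That bound passes to the limit. ∎

## 7 Discussion

**Continuous time.** The cells of a level need not be in phase, but our proof uses the fact that their periods are exactly equal. The models of [2, 3] use random sequential updates. We have not proved that an interface with such updates can be smooth when all moves are allowed.

**Internal states.** The computation runs on the internal states, and so it is indifferent to the local slope. One could try to write it into small wiggles of the interface instead. The obstacle is that a stretch of maximal slope has no room for wiggles, and in a damaged region the noise may build long stretches of this kind. We leave open whether Theorem 1.3 holds with $|S|=1$.

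**The initial configuration.** The line $\lambda$ is encoded in an infinite hierarchy of internal states, with higher levels holding more digits of $\alpha$ and $v$. It would be interesting to know whether a smooth phase can organize itself from a homogeneous start, as the memory in [7] does.
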